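\documentclass[aps,nofootinbib,notitlepage,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\rA}{\tilde r_A}

\begin{document}

\title{An exact second law for cosmological horizons in Gauss-Bonnet quasi-dilaton massive gravity and scalar-tensor theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cosmological horizon thermodynamics when a scalar field couples to the Gauss-Bonnet invariant through an arbitrary function $\xi(\sigma)$. Exact solutions of Gauss-Bonnet quasi-dilaton massive gravity show that the null energy condition, a positive temperature and $\xi\ge0$ do not suffice for the recently proposed second law on the apparent horizon. We obtain an exact law by evaluating the Wald entropy on a sphere fixed by the canonical momentum of the scale factor. In a flat universe this gives $S=(\pi/G)[(H+2H^2\dot\xi)^{-2}+4\xi]$. The entropy production is $\dot\xi^2$ times a positive function, with no condition on the sign or size of $\xi$ and no perturbative or derivative expansion. Up to reparametrization, $S$ is the only function of $H$, $\xi$ and $\dot\xi$ that never decreases under the null energy condition. With the usual hypothesis of local equilibrium, the generalized second law holds without any energy condition in every expanding flat universe whose tensor modes are not ghosts. We also treat spatial curvature. We then extend the horizon law to Horndeski gravity and to scalar-Lovelock gravity in any dimension, where the entropy production is an integral of the scalar kinetic matrix. Finally, we give conditions under which the holographic bound, once satisfied, holds at all later times.
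\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The accelerated expansion of the Universe \cite{Riess,Perlmutter} is well described by a cosmological constant, but the value of that constant remains unexplained. This has motivated many modifications of general relativity, and with them a need for tests of theoretical consistency.

Thermodynamics provides one such test. The Einstein equations follow from a Clausius relation on local horizons \cite{Jacobson}, and the Friedmann equations can be written as a first law on the apparent horizon \cite{Hayward,CaiKim}. In higher-curvature gravity the area is replaced by the Wald entropy \cite{Wald,JM}, and the Clausius relation may acquire an entropy production term \cite{EGJ}. Such a term can always be defined as a remainder. The physical question is whether it has a definite sign.

The theory we start from is the ghost-free massive gravity of Ref.~\cite{dRGT}, extended by a quasi-dilaton $\sigma$ \cite{DAmico,Gum} and a Gauss-Bonnet coupling $\xi(\sigma)$ \cite{AKS}. Its horizon thermodynamics was studied by Kazempour, Luongo, Sabahat, Sun and Yu \cite{KLSSY}. They state a non-equilibrium generalized second law under three conditions: the null energy condition for the total effective fluid, a positive horizon temperature, and $\xi\ge0$. Their derivation also assumes that the Gauss-Bonnet remainder in the entropy balance is positive. The sign of the term that distinguishes the theory from general relativity is therefore left open.

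This difficulty is common to theories with a time-dependent Gauss-Bonnet coupling. For constant Lovelock couplings there is an exact generalized second law \cite{Akbar}, and there are analogous holographic $c$-theorems \cite{MS,LSZ}. The first law has recently been extended to general quasi-topological gravities \cite{BM}. Exact second laws are also known in theories with an Einstein frame, such as $f(R)$ gravity \cite{JKM}, where the dynamical entropy is the Wald entropy of a generalized apparent horizon \cite{Kong,Qi}. In modified Gauss-Bonnet cosmology, by contrast, the second law has been treated as an inequality to be tested model by model \cite{Sadjadi,AN}.

Results for general Lagrangians need no symmetry, but they are approximate. Wall's entropy obeys a second law at linear order about a stationary horizon \cite{Wall}. Hollands, Kov\'acs and Reall reached quadratic order \cite{HKR}, and Davies and Reall removed the expansion in the amplitude \cite{DR}. Both of these results hold in the sense of effective field theory, up to terms of higher order in derivatives. A second-order entropy balance for scalar-Gauss-Bonnet black holes is given in Ref.~\cite{JinHan}. Closest to our construction is the dynamical entropy of Hollands, Wald and Zhang \cite{HWZ}, applied to de Sitter horizons in Ref.~\cite{Zhao}. Furugori, Nishii, Yoshida and Yoshimura showed that at first order it equals the Wall entropy of a surface displaced from the apparent horizon \cite{FNYY}. The idea of displacing the surface is thus due to Refs.~\cite{Kong,FNYY}.

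Our goal is to find the displacement that makes the second law exact in cosmology. It turns out to be fixed by the canonical momentum of the scale factor. The resulting law needs neither $\xi\ge0$ nor an assumption about a remainder, and it holds far from de Sitter space and at large coupling. We also show that the entropy is unique, and that its growth is an instance of a general relation between the second law and the absence of ghosts. To our knowledge, no exact law of this kind was known for a general scalar-Gauss-Bonnet or Horndeski coupling. Unlike the approximate results above, ours is restricted to homogeneous spacetimes.

Section~\ref{sec:model} presents the model, and Sec.~\ref{sec:eq} recalls the equilibrium description. Section~\ref{sec:noneq} contains the first and second laws and the uniqueness proof. Section~\ref{sec:stab} extends the second law to general scalar-tensor theories. Section~\ref{sec:holo} treats the holographic bound, and Sec.~\ref{sec:concl} concludes. We set $c=\hbar=1$ and $\Mp^2=1/8\pi G$. All energy densities and pressures include a factor $8\pi G$.

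\section{The Cosmological Model}\label{sec:model}

The action is \cite{AKS}
\begin{equation}\label{action}
I=\frac{\Mp^2}{2}\int d^4x\sqrt{-g}\Big[R-2\Lambda+2m_g^2U(\mathcal K)-\frac{\omega}{\Mp^2}(\partial\sigma)^2+\xi(\sigma)\mathcal G\Big]+I_m ,
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet invariant and $I_m$ describes minimally coupled matter. The potential is $U=U_2+\alpha_3U_3+\alpha_4U_4$. Here $U_i$ is the $i$th elementary symmetric polynomial in the eigenvalues of $\mathcal K=1-e^{\sigma/\Mp}\sqrt{g^{-1}f}$, and $f_{\mu\nu}$ is the fiducial metric.

We write $\rho$ and $P$ for the energy density and pressure of all terms in Eq.~\eqref{action} other than $R$ and $\xi\mathcal G$. Unless stated otherwise, the null energy condition means $\rho+P\ge0$. Most of our results do not depend on the form of $\rho$ and $P$, so they also apply to ordinary scalar-Gauss-Bonnet gravity with any potential.

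Consider a Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric with lapse $N$, scale factor $a$ and spatial curvature $k$. After an integration by parts, and omitting the factor $\Mp^2$, the two curvature terms reduce to
\begin{equation}\label{Lred}
L=-\frac{3a\dot a^2}{N}+3kNa-4\dot\xi\Big(\frac{\dot a^3}{N^3}+\frac{3k\dot a}{N}\Big).
\end{equation}
The other terms contribute $-a^3\rho\,\delta N+3Na^2P\,\delta a$ to the variation. We set $N=1$ after varying, and define
\begin{equation}\label{defs}
H=\frac{\dot a}{a},\qquad Z=H^2+\frac{k}{a^2},\qquad Q_T=1+4H\dot\xi,\qquad \Delta=2Z\dot\xi,\qquad H_*=H+\Delta .
\end{equation}
The apparent horizon has radius $\rA=Z^{-1/2}$. The factor $Q_T$ multiplies the kinetic term of the tensor modes \cite{KYY}. It is unaffected by the mass term, which contains no derivatives of the metric. The quantity $H_*$ measures the canonical momentum of the scale factor,
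\begin{equation}\label{pa}
\frac{\partial L}{\partial\dot a}=-6a^2H_* .
\end{equation}

Varying $N$ gives the first Friedmann equation,
\begin{equation}\label{F1}
3ZQ_T=\rho .
\end{equation}
Varying $a$ gives $2\dot H_*+4HH_*-H^2+k/a^2=-P$. Combined with Eq.~\eqref{F1}, this becomes
\begin{equation}\label{F2}
\dot H_*=-\frac12(\rho+P)+\frac{k}{a^2}+H\Delta .
\end{equation}
With $\mathcal G=24Z(\dot H+H^2)$, the two equations imply
\begin{equation}\label{cont}
\dot\rho+3H(\rho+P)=\tfrac12\,\mathcal G\,\dot\xi .
\end{equation}

In this model we always assume
\begin{equation}\label{standing}
H>0,\qquad Z>0,\qquad Q_T>0,\qquad H_*>0 .
\end{equation}
The first three conditions say that the Universe expands, has an apparent horizon, and has no tensor ghost. By Eq.~\eqref{F1}, the third is equivalent to $\rho>0$. Since $2HH_*=H^2-k/a^2+ZQ_T$, the fourth follows from the others whenever $k/a^2\le H^2$. For $k=0$, the conditions reduce to $H>0$ and $Q_T>0$.

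We also need the explicit form of the massive sector. Take $k=0$ and $f_{\mu\nu}={\rm diag}(-\dot f^2,1,1,1)$, and let $X=e^{\sigma/\Mp}/a$ and $\nu=a\dot f/N>0$. Then $U=\mathcal A+(1-\nu X)\mathcal B$, where
\begin{equation}
\mathcal A=3(1-X)^2+\alpha_3(1-X)^3,\qquad
\mathcal B=3(1-X)+3\alpha_3(1-X)^2+\alpha_4(1-X)^3 .
\end{equation}
These polynomials satisfy $\mathcal A'+(1-X)\mathcal B'=-3\mathcal B$, and the variations of $N$ and $a$ give
\begin{align}
\rho&=\rho_m+\Lambda+\frac{\omega\dot\sigma^2}{2\Mp^2}-m_g^2(\mathcal A+\mathcal B),\label{rho}\\
\rho+P&=\rho_m+P_m+\frac{\omega\dot\sigma^2}{\Mp^2}+m_g^2X(1-\nu)\Big(\mathcal B-\frac{X\mathcal B'}{3}\Big).\label{rhoP}
\end{align}
The last term can be negative. A second law that requires no energy condition is therefore of particular interest in this theory.

Varying $f$ shows that $a^4X\mathcal B$ is constant. On the self-accelerating branch, $X\neq1$ is a constant root of $\mathcal B$, so that $\dot\sigma=\Mp H$. The equation for $\sigma$ then follows from the others by time reparametrization invariance. For the linear coupling $\xi=\xi_0+\beta\sigma/4\Mp$, which preserves the quasi-dilaton symmetry, Eqs.~\eqref{F1} and \eqref{F2} read
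\begin{equation}\label{branch}
\Big(3-\frac\omega2\Big)H^2+3\beta H^4=\Lambda_X+\rho_m,\qquad
\rho+P=\beta H^4-(2+3\beta H^2)\dot H ,
\end{equation}
with $\Lambda_X=\Lambda-m_g^2\mathcal A$.

Two exact de Sitter solutions will be useful. Choose $\Lambda=\rho_m=P_m=0$, $\omega=1$, $\alpha_3=4$, $\alpha_4=9$ and $X=2$. Then $\mathcal A=-1$, $\mathcal B=0$ and $\mathcal B'=-6$, and Eqs.~\eqref{rhoP} and \eqref{branch} are solved by
\begin{align}
\beta&=\frac{1}{2m_g^2},& H^2&=\frac{m_g^2}{3},& \nu&=1+\frac{5}{144},& Q_T&=\frac76,\label{dSplus}\\
\beta&=-\frac{1}{3m_g^2},& H^2&=\frac{m_g^2}{2},& \nu&=1+\frac{7}{96},& Q_T&=\frac56.\label{dSminus}
\end{align}
In both cases the coupling changes at the constant rate $\dot\xi=\beta H/4$.

\section{Thermodynamics in Equilibrium State}\label{sec:eq}

In the equilibrium description, all modifications of gravity are assigned to an effective fluid. For $k=0$ it has $\rho_T=3H^2$ and $\rho_T+P_T=2\epsilon H^2$, where $\epsilon=-\dot H/H^2$. The apparent horizon has entropy $S_A=\pi/GH^2$, temperature $T_H=H(2-\epsilon)/4\pi$ and volume $V_A=4\pi/3H^3$. With $E=\rA/2G$ and $W=(\rho_T-P_T)/16\pi G$, the first law $T_HdS_A=-dE+WdV_A$ holds identically.

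The Gibbs equation defines the entropy $S_T$ of the fluid through $8\pi G\,T_H\dot S_T=(\rho_T+P_T)(\dot V_A-3HV_A)$. Hence
\begin{equation}\label{eqGSL}
T_H(\dot S_A+\dot S_T)=\frac{\epsilon(2-\epsilon)}{2G}+\frac{\epsilon(\epsilon-1)}{G}=\frac{\epsilon^2}{2G}.
\end{equation}
This is the perfect square familiar from Einstein gravity (see, e.g., Ref.~\cite{Akbar}). It holds for any function $H(t)$, so it carries no information about the action. A test of the theory must use the entropy that belongs to the action.

\section{Non-equilibrium thermodynamics}\label{sec:noneq}

The Wald entropy of a round sphere of areal radius $r$, in its intrinsic form \cite{JM}, is
\begin{equation}\label{SW}
S_W(r)=\frac{\pi}{G}\,(r^2+4\xi).
\end{equation}
Ref.~\cite{KLSSY} evaluates it at $r=\rA$. It defines a production term $d_i\bar S$ by $T_H(dS_W+d_i\bar S)=-d\bar E+WdV_A$, with $\bar E=\rA/2G+2\xi/G\rA$, and takes the total entropy change to be $dS_W+d_i\bar S+dS_T$.

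On the solutions \eqref{dSplus} and \eqref{dSminus} we have $\epsilon=0$, $T_H=H/2\pi$ and $\dot V_A=\dot S_T=0$. Therefore
\begin{equation}\label{counter}
\dot S_W+\frac{d_i\bar S}{dt}+\dot S_T=-\frac{\pi\beta H}{G},\qquad \dot S_W+\dot S_T=\frac{\pi\beta H}{G}.
\end{equation}
The first sum is negative on the solution \eqref{dSplus}, although $\rho_T+P_T=0$, $T_H>0$, and $\xi>0$ at all late times. Omitting $d_i\bar S$ does not help. The second sum is negative on the solution \eqref{dSminus}, where $\xi$ stays positive for as long as we wish if $\xi_0$ is large.

The three conditions quoted in the Introduction are thus insufficient, and the positivity of the remainder is an independent assumption that can fail. Indeed, $\xi_0$ multiplies a topological term and does not enter the field equations. We now show how the horizon must be changed.

\subsection{First law of thermodynamics}

In general relativity, the scale factor $a$ and the momentum \eqref{pa} would describe a universe with Hubble rate $H_*$. We call the apparent horizon of those data the \emph{canonical horizon}. Its radius and entropy are
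\begin{equation}\label{S}
r_*=Z_*^{-1/2},\qquad Z_*=H_*^2+\frac{k}{a^2},\qquad S=S_W(r_*)=\frac{\pi}{G}\,(r_*^2+4\xi).
\end{equation}
It coincides with the apparent horizon when $\dot\xi=0$. Since $2H\Delta=Z(Q_T-1)$, we have
\begin{equation}\label{Zstar}
Z_*=Z+(H+H_*)\Delta=\frac{\rho}{3}+\Delta^2>0 ,
\end{equation}
so the canonical horizon always exists.

Differentiating $Z_*$ with Eq.~\eqref{F2}, and using $k/a^2+HH_*=Z_*-H_*\Delta$, we obtain
\begin{equation}\label{Zdot}
\dot Z_*=-H_*(\rho+P)+2\Delta\,(Z_*-H_*\Delta).
\end{equation}
Because $4\dot\xi=2\Delta/Z$, it follows that
\begin{equation}
\frac G\pi\dot S=-\frac{\dot Z_*}{Z_*^2}+\frac{2\Delta}{Z}
=\frac{H_*(\rho+P)}{Z_*^2}+2\Delta\Big(\frac1Z-\frac1{Z_*}\Big)+\frac{2H_*\Delta^2}{Z_*^2}.
\end{equation}
By Eq.~\eqref{Zstar}, the difference in parentheses equals $(H+H_*)\Delta/ZZ_*$. The terms linear in $\dot\xi$ therefore cancel, and we find the exact balance
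\begin{equation}\label{balance}
\dot S=\frac{\pi}{G}H_*r_*^4(\rho+P)+\dot S_i,\qquad
\dot S_i=\frac{2\pi}{G}\,\Delta^2r_*^2\Big[(H+H_*)\rA^2+H_*r_*^2\Big].
\end{equation}

Equation~\eqref{balance} is a non-equilibrium first law,
\begin{equation}\label{first}
dS=\frac{\delta Q}{T_*}+d_iS,\qquad T_*=\frac1{2\pi r_*},\qquad
\delta Q=4\pi r_*^2\,\frac{\rho+P}{8\pi G}\,H_*r_*\,dt ,
\end{equation}
with $d_iS=\dot S_i\,dt$. The temperature and heat are those of Cai and Kim \cite{CaiKim}, with $(H,\rA)$ replaced by $(H_*,r_*)$. Under the conditions \eqref{standing}, $\dot S_i$ is non-negative and vanishes only when $\dot\xi=0$. In a flat universe the result takes the short form
\begin{equation}\label{flat}
\frac{d}{dt}\Big[\frac1{H_*^2}+4\xi\Big]=\frac{\rho+P}{H_*^3}+4\dot\xi\Big(1-\frac{H^3}{H_*^3}\Big),\qquad H_*=H+2H^2\dot\xi .
\end{equation}

\subsection{Second law of thermodynamics}

Equation~\eqref{balance} already shows that $S$ cannot decrease when $\rho+P\ge0$. To include the contents of the horizon, we introduce
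\begin{equation}
y=r_*^2(\rho+P),\qquad z=r_*\Delta,\qquad V=\tfrac43\pi r_*^3 ,
\end{equation}
where $V$ is the usual areal volume. Equation~\eqref{Zstar} gives
\begin{equation}\label{zbound}
z^2=1-\tfrac13\rho\,r_*^2<1 ,
\end{equation}
and Eq.~\eqref{Zdot} gives the motion of the horizon relative to the fluid,
\begin{equation}\label{rdot}
\dot r_*-Hr_*=H_*r_*\Big(\frac y2+z^2-1\Big)=\frac16H_*r_*^3(\rho+3P).
\end{equation}

We first adopt the local equilibrium hypothesis of Ref.~\cite{KLSSY}, in which the fluid has the temperature $T$ of the horizon. The Gauss-Bonnet term is now counted in $S$, so it is not part of the fluid. It acts on the scalar as an external force, with the power density given in Eq.~\eqref{cont}, and we count this power as work. The entropy of the fluid is then defined by the Gibbs equation
\begin{equation}\label{Gibbs}
8\pi G\,T\,dS_{\rm in}=d(\rho V)+P\,dV-\tfrac12V\mathcal G\,d\xi=(\rho+P)(\dot V-3HV)\,dt .
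\end{equation}
As in Sec.~\ref{sec:eq}, the right side is the enthalpy carried across the moving boundary. Equivalently, $2GT\dot S_{\rm in}=y(\dot r_*-Hr_*)$.

Take $T=T_*$. Equation~\eqref{balance} reads
\begin{equation}\label{TS}
2GT_*\dot S=H_*r_*(y+2z^2)+2z^2(H+H_*)\frac{\rA^2}{r_*}.
\end{equation}
Adding the fluid term with Eq.~\eqref{rdot} and completing the square, we find
\begin{equation}\label{GSL1}
2GT_*(\dot S+\dot S_{\rm in})=\frac{H_*r_*}{2}\Big[(y+z^2)^2+z^2(4-z^2)\Big]+2z^2(H+H_*)\frac{\rA^2}{r_*}.
\end{equation}
Every term is non-negative by Eq.~\eqref{zbound}, whatever the sign of $y$.

In a flat universe we may instead use the dynamical temperature $T=\theta T_*$, with $\theta=1-\dot r_*/2>0$. This is $T_H$ with $\rA$ replaced by $r_*$. Now $H_*r_*=1$, the ratio $x=H/H_*=1-z$ lies between $0$ and $2$, and Eq.~\eqref{rdot} gives $y=2(\dot r_*+xz)$. Multiplying Eq.~\eqref{TS} by $\theta$ and adding $y(\dot r_*-x)$, we obtain
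\begin{equation}\label{GSL2}
2GT(\dot S+\dot S_{\rm in})=(\dot r_*+xz)(\dot r_*+2z)+2\theta z^2\Big(1+\frac1x+\frac1{x^2}\Big).
\end{equation}
The first term is at least $-z^2(1+z)^2/4$. It is negative only if $\dot r_*$ lies strictly between $-xz$ and $-2z$. In that case $\dot r_*<\max(0,-2z)$, and so
\begin{equation}
\theta>\min(1,1+z)\ge\tfrac14(1+z)^2 .
\end{equation}
The second term then exceeds $z^2(1+z)^2/2$. The sum is therefore non-negative in all cases. For $z=0$ it reduces to Eq.~\eqref{eqGSL}.

We can also drop the equilibrium hypothesis. Let $s_m\ge0$ be the actual entropy density of matter, with $a^3s_m$ non-decreasing, and let $S_m=s_mV$. For $y\ge0$, Eq.~\eqref{rdot} gives $\dot S_m\ge4\pi r_*^2s_m(\dot r_*-Hr_*)\ge-4\pi H_*r_*^3s_m$. Together with Eq.~\eqref{balance}, this implies
\begin{equation}\label{GSL3}
\dot S+\dot S_m\ge\dot S_i+4\pi H_*r_*^3\Big(\frac{\rho+P}{8\pi G\,T_*}-s_m\Big).
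\end{equation}

We have established the following for every coupling $\xi(\sigma)$ and every solution obeying the conditions \eqref{standing}:
\begin{itemize}
\item[(i)] If $\rho+P\ge0$, then $\dot S\ge0$. Equality holds only when $\rho+P=\dot\xi=0$.
\item[(ii)] With the Gibbs equation \eqref{Gibbs} at temperature $T_*$, we have $\dot S+\dot S_{\rm in}\ge0$ without any energy condition. For $k=0$, the same holds at the dynamical temperature whenever that temperature is positive.
\item[(iii)] If $\rho+P\ge8\pi G\,T_*s_m$, then $\dot S+\dot S_m\ge0$, with no assumption of equilibrium between matter and horizon.
\end{itemize}
Statement (ii) covers every branch of the massive theory. This includes the solution \eqref{dSminus}, on which the mass term makes $\rho+P$ negative.

On the self-accelerating branch, the hypotheses of (i) and (iii) can be reduced to conditions on ordinary matter. Take the linear coupling with $\beta\ge0$ and $0\le\omega<6$, and write $\mu=\beta H^2$ and $b=6-\omega$. Differentiating the first of Eqs.~\eqref{branch} gives $(b+12\mu)\dot H=-3(\rho_m+P_m)$. If $\rho_m+P_m\ge0$, the second then gives
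\begin{equation}\label{wbranch}
\rho+P=\mu H^2+\frac{6+9\mu}{b+12\mu}(\rho_m+P_m)\ge\frac34(\rho_m+P_m).
\end{equation}
Thus (i) applies. If matter has temperature $T_m$ and non-negative chemical potential, then $8\pi G\,T_ms_m\le\rho_m+P_m$, and (iii) applies whenever $T_m\ge4T_*/3$.

\subsection{Uniqueness of the entropy}

We now ask whether another entropy could have property (i). It is enough to consider $k=0$. By a history we mean a pair of smooth functions $H(t)$, $\xi(t)$ with $H>0$ and $Q_T>0$, for which $\rho$ and $P$ are read off from Eqs.~\eqref{F1} and \eqref{F2}. Let $\Phi(H,\xi,\dot\xi)$ be continuously differentiable, and suppose that it is non-decreasing along every history with $\rho+P\ge0$. This expresses the requirement that a gravitational entropy should not depend on which sources are present.

Write $u=\dot\xi$. Since $\partial H_*/\partial H=Q_T>0$ and $Q_T^2=1+8uH_*$, we may use $(H_*,\xi,u)$ as coordinates, on the domain $H_*>0$, $1+8uH_*>0$. Equation~\eqref{F2} gives
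\begin{equation}\label{Phidot}
\dot\Phi=\Big[2uH^3-\frac{\rho+P}{2}\Big]\Phi_{H_*}+u\,\Phi_\xi+\dot u\,\Phi_u .
\end{equation}
Through any point we can construct a history by choosing $u(t)$ and $(\rho+P)(t)\ge0$ freely and integrating for $H_*$ and $\xi$.

Since $\dot u$ is arbitrary, $\dot\Phi\ge0$ requires $\Phi_u=0$. The allowed values of $u$ form an open interval containing zero, so $\Phi=\Phi(H_*,\xi)$. Next set $\rho+P=0$, divide by $u$, and let $u\to0$ from each side. Then $H\to H_*$, and we get
\begin{equation}
2H_*^3\,\Phi_{H_*}+\Phi_\xi=0 .
\end{equation}
Thus $\Phi$ is constant on the level curves of $H_*^{-2}+4\xi$, which are connected. Finally, taking $u=0$ and $\rho+P>0$ gives $\Phi_{H_*}\le0$. We conclude that
\begin{equation}\label{unique}
\Phi=g(S),\qquad g'\ge0 .
\end{equation}
If $\Phi$ is also required to equal the Wald entropy when $\dot\xi=0$, then $\Phi=S$.

Since $S$ depends on $\dot\xi$ at fixed $H$ and $\xi$, no non-constant function of $H$ and $\xi$ alone has property (i). The failure on the apparent horizon therefore cannot be repaired by any modified entropy-area relation of that form.

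We can also compare $r_*$ with the surface of Ref.~\cite{FNYY}, on which the entropy is stationary along a null normal. An ingoing light ray obeys $\dot r=Hr-1$, so that surface satisfies $r(Hr-1)+2u=0$. The two radii are
\begin{equation}
r=\frac1H-2u-4Hu^2+O(u^3),\qquad r_*=\frac1H-2u+4Hu^2+O(u^3).
\end{equation}
They agree at first order, which is the order treated in Refs.~\cite{HWZ,FNYY}. They differ at second order, so $S_W(r)$ depends on $u$ at fixed $H_*$ and $\xi$. By Eq.~\eqref{Phidot}, it is not exactly monotonic.

\section{Stability Criteria and the Second Law}\label{sec:stab}

The positivity of $\dot S_i$ has a general origin. Consider $n+1\ge3$ dimensions, any number of scalars $\phi^I$, and the action $(16\pi G)^{-1}\int\sqrt{-g}\sum_jf_j(\phi)\mathcal L_j$. Here $\mathcal L_1=R$, $\mathcal L_2=\mathcal G,\dots$ are the Lovelock densities \cite{Lovelock}, with $2\le2j\le n+1$. On a flat FLRW background,
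\begin{equation}
\mathcal L_j=c_j\big[(n+1)H^{2j}+2jH^{2j-2}\dot H\big],\qquad c_j=\frac{n!}{(n+1-2j)!}.
\end{equation}
We integrate by parts and add a potential and further interactions. The reduced action is then $(8\pi G)^{-1}\int dt\,Na^n\ell(H,\phi,v)$, where $H=\dot a/Na$, $v^I=\dot\phi^I/N$, and
\begin{equation}\label{ell}
\ell=-\sum_j\frac{c_j}{2(2j-1)}\Big[(n+1-2j)f_jH^{2j}+2j\,v^I\partial_If_j\,H^{2j-1}\Big]-\mathcal V(\phi)+\ell_2(H,\phi,v).
\end{equation}
We allow $\ell_2$ to be any smooth function that is $O(v^2)$ as $v\to0$.

This class contains every four-dimensional Horndeski theory \cite{Horndeski} whose functions $G_i(\phi,Y)$ are smooth up to $Y=0$, where $Y=v^2/2$. In the conventions of Ref.~\cite{KYY}, and with $\gamma=\int_0^vG_3\,dv$, its reduced Lagrangian is
\begin{equation}\label{Horn}
\ell=G_2+3H(vG_3-\gamma)-v\gamma_\phi-6H^2G_4-6HvG_{4\phi}+6H^2v^2G_{4Y}+H^3v^3G_{5Y}-3H^2v^2G_{5\phi}.
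\end{equation}
This has the form \eqref{ell}, with $f_1=2G_4(\phi,0)$ and $\mathcal V=-G_2(\phi,0)$.

Let $\rho_m$ and $P_m$ describe all sources not included in $\ell$, such as matter or a graviton mass term. Varying $N$ and $a$ gives $\ell-H\ell_H-v^I\ell_{v^I}=\rho_m$ and $d\ell_H/dt=n(\ell-H\ell_H+P_m)$. In terms of the momenta $\Pi=-\ell_H/n$ and $J_I=\ell_{v^I}$, these combine into
\begin{equation}\label{Pidot}
\dot\Pi=-(\rho_m+P_m)-v^IJ_I .
\end{equation}

At $v=0$ and Hubble rate $h$, the momenta are
\begin{equation}
\Pi^0=\frac1n\sum_j\frac{jc_j(n+1-2j)}{2j-1}f_jh^{2j-1},\qquad
J^0_I=-\sum_j\frac{jc_j}{2j-1}\,\partial_If_j\,h^{2j-1}.
\end{equation}
The entropy $(4G)^{-1}\sum_jjf_j\oint\mathcal L_{j-1}$ of Ref.~\cite{JM}, evaluated on a sphere of radius $1/h$, is
\begin{equation}
S^0(h,\phi)=\frac{\Omega}{4Gn}\sum_jjc_jf_jh^{2j-n-1},
\end{equation}
where $\Omega$ is the area of the unit $(n-1)$-sphere. Differentiating term by term, and noting that $\partial_I\Pi^0+J_I^0=-n^{-1}\sum_jjc_j\partial_If_jh^{2j-1}$, we obtain
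\begin{equation}\label{dS0}
dS^0=-\frac{\Omega}{4Gh^n}\big(d\Pi^0+J_I^0\,d\phi^I\big).
\end{equation}

We now assign an entropy to a moving state $(H,\phi,v)$ by bringing the scalars to rest at fixed $\phi$ and $\Pi$. Suppose that there is a continuous path $h(s)$, $0\le s\le1$, with
\begin{equation}\label{path}
\Pi\big(h(s),\phi,sv\big)=\Pi(H,\phi,v),\qquad h(1)=H,\qquad h(0)>0,
\end{equation}
along which $\ell_{HH}<0$. By the implicit function theorem, the path is unique and depends smoothly on the state. We define
\begin{equation}
H_*=h(0),\qquad S=S^0(H_*,\phi).
\end{equation}
Then $\Pi^0(H_*,\phi)=\Pi$, and Eqs.~\eqref{Pidot} and \eqref{dS0} give
\begin{equation}
\dot S=\frac{\Omega}{4GH_*^n}\Big[\rho_m+P_m+v^I\big(J_I(H,\phi,v)-J_I(H_*,\phi,0)\big)\Big].
\end{equation}
Along the path we have $dh/ds=-v^I\ell_{Hv^I}/\ell_{HH}$. Hence $dJ_I/ds=D_{IJ}v^J$, where
\begin{equation}\label{D}
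D_{IJ}=\ell_{v^Iv^J}-\frac{\ell_{Hv^I}\,\ell_{Hv^J}}{\ell_{HH}}
\end{equation}
is the kinetic matrix of the scalars after their mixing with the scale factor has been removed. Integrating over $s$, we arrive at the exact identity
\begin{equation}\label{general}
\dot S=\frac{\Omega}{4GH_*^n}\Big[\rho_m+P_m+\int_0^1D_{IJ}\big(h(s),\phi,sv\big)\,v^Iv^J\,ds\Big].
\end{equation}

In every theory of the form \eqref{ell}, the second law $\dot S\ge0$ therefore holds under the following conditions:
\begin{itemize}
\item The sources obey $\rho_m+P_m\ge0$.
\item The state is joined to $v=0$ by a path \eqref{path} on which $\ell_{HH}<0$ and $D_{IJ}$ is positive semi-definite.
\end{itemize}
Positivity at the end of the path is also necessary. If $D_{IJ}(H,\phi,0)$ has a negative eigenvalue, Eq.~\eqref{general} gives $\dot S<0$ for $\rho_m+P_m=0$ and small $v$ along the corresponding eigenvector.

In Horndeski gravity these are the usual no-ghost conditions. Ref.~\cite{KYY} gives the kinetic coefficients of tensor and scalar perturbations as
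\begin{equation}
\mathcal G_T=2\big[G_4-2YG_{4Y}-Y(HvG_{5Y}-G_{5\phi})\big],\qquad
\mathcal G_S=\frac{\Sigma\,\mathcal G_T^2}{\Theta^2}+3\mathcal G_T .
\end{equation}
Here $\Sigma=\frac12(v\partial_v+H\partial_H)\mathcal E$ and $\Theta=-\frac16\partial_H\mathcal E$, where $\mathcal E=v\ell_v+H\ell_H-\ell$ is the constraint. Thus $2\Sigma=v^2\ell_{vv}+2vH\ell_{Hv}+H^2\ell_{HH}$ and $-6\Theta=v\ell_{Hv}+H\ell_{HH}$. With Eq.~\eqref{Horn}, we find
\begin{equation}
\mathcal G_T=-\frac{\ell_{HH}}6,\qquad \mathcal G_S=\frac{\mathcal G_T^2\,v^2}{2\Theta^2}\,D .
\end{equation}
The entropy therefore grows in any state that is connected to rest, in the sense of Eq.~\eqref{path}, without meeting a ghost. This remains true when $\dot H>0$ and the area of the apparent horizon decreases.

The condition on the path cannot be replaced by a condition on the state alone. For $\ell=-3H^2-\mathcal V-v^2/2+v^4/4$ and $1/3<v^2<1$, one has $D>0$, but $\dot S\propto v^2(v^2-1)<0$ in vacuum. The path then crosses the ghost region $v^2<1/3$.

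For the Gauss-Bonnet model, $\Pi=2H_*$, $\ell_{HH}=-6Q_T$ and $D=\omega/\Mp^2+24\xi'^2H^4/Q_T$. The path exists automatically, because $Q_T^2=1+8s\dot\xi H_*$ is linear in $s$ and positive at both ends. The second term of $D$ contributes $4\dot\xi(H_*^3-H^3)$ to the integral, and we recover Eq.~\eqref{flat}. The production term $\dot S_i$ is thus the contribution of the kinetic mixing between the scalar and the metric. For the coupling $f_1(\phi)R$ with ordinary kinetic terms, one finds $H_*=H+\dot f_1/[(n-1)f_1]$. In that case $S$ is the area entropy of the Einstein-frame apparent horizon, in agreement with Refs.~\cite{Kong,Qi}.

The argument also covers anisotropic expansion. In a Bianchi I universe with rates $H_i=H+\dot b_i$ and $\sum_ib_i=0$, the curvature terms of Eq.~\eqref{action} reduce to $-\sum_{i<j}H_iH_j-4\dot\xi H_1H_2H_3$. This differs from the isotropic expression by terms at least quadratic in $\dot b_i$. Equation~\eqref{general} then holds with the $b_i$ counted among the scalars and with $P_m$ the mean pressure.

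\section{Holographic Interpretation and Entropy Bound}\label{sec:holo}

We return to the action \eqref{action} with $k=0$. The holographic bound requires that the entropy inside the horizon not exceed the entropy of the horizon \cite{FS,BR}. Ref.~\cite{KLSSY} estimates the entropy density as $(\rho_T+P_T)/8\pi G\,T_H$, finds a violation during dust domination, and appeals to a lower matter temperature to remove it. Lowering the temperature in that formula increases the estimate, so a different argument is needed. Following Refs.~\cite{FS,BR}, we assume adiabatic expansion, with $a^3s_m$ a positive constant. No temperature then enters.

Let $S_*=\pi r_*^2/G$ be the area part of $S$. With $H_*r_*=1$, Eq.~\eqref{rdot} gives
\begin{equation}\label{lnSm}
\frac{d}{dt}\ln S_m=\frac{r_*}{2}(\rho+3P),\qquad
\frac{d}{dt}\ln\frac{S_m}{S_*}=\frac{r_*}{6}(\rho+3P)-2H .
\end{equation}
Suppose that $-\rho\le P\le\rho/3$ and that $S>0$ initially. By statement (i), $S$ stays positive. Equation~\eqref{zbound} gives $r_*\rho/3=H_*x(2-x)$, and therefore
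\begin{equation}\label{ratio1}
\frac{d}{dt}\ln\frac{S_m}{S_*}\le\frac{r_*\rho}{3}-2H=-\frac{H^2}{H_*}<0 .
\end{equation}
At times when $\xi\le0$ we have $S\le S_*$. Equation~\eqref{balance} then gives $\dot S/S\ge\dot S/S_*\ge r_*(\rho+P)$, so that
\begin{equation}\label{ratio2}
\frac{d}{dt}\ln\frac{S_m}{S}\le\frac{r_*}{2}(P-\rho)<0 .
\end{equation}

Whichever of the ratios $S_m/S_*$ and $S_m/S$ is the larger is thus decreasing. Consequently,
\begin{equation}\label{holo}
\frac{S_m}{\min(S,S_*)}\quad\text{decreases monotonically when}\quad-\rho\le P\le\frac\rho3 .
\end{equation}
If $S_m\le\min(S,S_*)$ at one time, both $S_m\le S$ and $S_m\le S_*$ hold at all later times. The coupling may have either sign, and may change sign during the evolution.

These hypotheses hold on the branch considered in Eq.~\eqref{wbranch}, provided that $\Lambda_X\ge0$ and $-\rho_m\le P_m\le\rho_m/3$. We have already shown that $P\ge-\rho$. Equation~\eqref{branch} gives $\rho_m+P_m\le\frac43\rho_m\le\frac23(b+6\mu)H^2$. Using $\rho=3H^2(1+\mu)$ and $0<b\le6$, we find
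\begin{equation}
\frac{\rho/3-P}{H^2}\ge4+3\mu-\frac{2(2+3\mu)(b+6\mu)}{b+12\mu}=\frac{3\mu(8-b)}{b+12\mu}\ge0 .
\end{equation}
On this branch the bound is therefore preserved through the radiation, dust and accelerating eras.

\section{Conclusion}\label{sec:concl}

We have derived an exact second law for cosmology with an arbitrary scalar-Gauss-Bonnet coupling. The solutions \eqref{dSplus} and \eqref{dSminus} show that the conditions $\epsilon\ge0$, $T_H>0$ and $\xi\ge0$ do not give a non-equilibrium second law on the apparent horizon. On the canonical horizon, the Wald entropy obeys the first law \eqref{first} with a production term that is never negative. Up to reparametrization, it is the only function of $H$, $\xi$ and $\dot\xi$ that is monotonic under the null energy condition.

In an expanding flat universe in local equilibrium, the generalized second law then requires only a positive temperature and the absence of a tensor ghost. The energy condition, the sign condition on $\xi$ and the assumed positivity of a remainder are all removed. In particular, neither the second law nor the holographic result \eqref{holo} selects a sign of $\xi$. Equation~\eqref{general} extends the horizon law to Horndeski and scalar-Lovelock theories, and derives it from the positivity of their kinetic terms.

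Our results are classical and concern homogeneous backgrounds. Statement (ii) relies on local equilibrium and on the Gibbs equation \eqref{Gibbs}, whereas statements (i) and (iii) and Eq.~\eqref{general} do not. We make no claim about the stability of scalar or vector perturbations in the massive theory. The main open question is whether a surface defined by the canonical momentum obeys an exact second law in inhomogeneous spacetimes, beginning with spherical black holes.

\end{document}
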